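\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\def\pr{\mathrm{pr}}
\def\Be{\mathrm{Be}}
\def\KL{\mathrm{KL}}
\def\bc{\beta_{\mathrm c}}
\def\bs{\beta_{\mathrm s}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\begin{center}
{\Large\bf Computational limits of posterior simulation for\\ Dirichlet process hierarchical models}

\bigskip
SUMMARY
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Samplers for Dirichlet process mixtures can be designed to have exactly the right limiting distribution. We ask whether any algorithm can approach that limit in polynomial time when the model is true, and we show that, under the partite planted biclique conjecture, none can in general. The model is the conjugate mixture of spherical normals with any fixed concentration parameter. The $n$ observations are drawn from the model itself, the dimension is $n^a$ with $0<a<1$, and a typical centre has squared norm $c\log n$. If $c<2(1-a)$, then the output of every polynomial-time algorithm is at total variation distance $1-o(1)$ from the posterior. Moreover, every mixture density computed in polynomial time is less accurate than a posterior draw by a power of $n$. We find the sharp exponent for the size of the smallest component that the posterior can locate, and the sharp exponent for polynomial-time algorithms. The two differ exactly when $c<2(1-a)$. The lower bound rests on a retrospective construction, which simulates data from the model while one of the components remains unknown to the simulator.

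\medskip
\noindent{\em Some keywords:} Average-case complexity; Mixture models; Planted clique; Retrospective sampling; Statistical-computational gap; Stick-breaking prior

\section{Introduction}

The Dirichlet process mixture of normals (Ferguson, 1973; Lo, 1984) is a basic model for Bayesian density estimation and clustering. We study its simplest multivariate form, written with the stick-breaking weights of Sethuraman (1994):
\begin{equation}\label{model}
\begin{aligned}
Y_i\mid(Z,K)&\sim N(Z_{K_i},I_d),\quad i=1,\ldots,n,\\
\pr(K_i=j\mid p)&=p_j,\qquad p_j=(1-V_1)\cdots(1-V_{j-1})V_j,\\
Z_j&\sim N(0,sI_d/d),\qquad V_j\sim\Be(1,\alpha),\quad j=1,2,\ldots.
\end{aligned}
\end{equation}
The $Z_j$ and $V_j$ are all independent, and the pairs $(K_i,Y_i)$ are independent given $(p,Z)$. The mixing measure is $P=\sum_jp_j\delta_{Z_j}$. We call $Z_j$ the centre and $np_j$ the size of component $j$. The parameter $s$ measures the separation, since in high dimension two centres lie at distance about $(2s)^{1/2}$.

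Posterior simulation is carried out either by marginal methods, which integrate out the weights (Neal, 2000; Jain \& Neal, 2004), or by conditional methods, which retain them (Ishwaran \& James, 2001). Papaspiliopoulos \& Roberts (2008) used retrospective sampling to free the conditional methods from truncation error. They also compared the two families by simulation, and added label-switching moves to help their sampler to pass between modes. Once truncation has been removed, the error that remains is failure to converge. Franzolini \& Gaffi (2026) bound the cost of an iteration of slice samplers, and Ascolani et al.\ (2025) accelerate the marginal sampler by making it non-reversible. Behind all this work lies the question of whether a fast sampler exists at all.

The known negative results concern particular chains or adversarial data. Tosh \& Dasgupta (2014) exhibit slow mixing of the Gibbs sampler for finite mixtures. Sontag \& Roy (2011) and Tosh \& Dasgupta (2019) prove worst-case hardness of sampling for topic models and normal mixtures. For data generated from a finite mixture model, the evidence has pointed the other way. Mou et al.\ (2019) treat a tempered two-component posterior. Kumar et al.\ (2026) sample in polynomial time from the posterior of the finite version of (\ref{model}), with $o(d)$ components and at any separation, once $n$ exceeds a polynomial in $d$, the noise level and the inverse of the smallest weight. Computational gaps for clustering have been studied through low-degree polynomials, for many groups of similar size (Even et al., 2024; Carpentier \& Verzelen, 2026).

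This paper shows that the positive result of Kumar et al.\ (2026) does not survive the passage to the Dirichlet process, however large a power of $d$ the sample size may be. The result applies to every polynomial-time algorithm and to typical data from the model. It is conditional on a hardness conjecture of Brennan \& Bresler (2020). We know of no earlier result of this type for Dirichlet process mixtures.

The mechanism is as follows. Even if their centres are known, the large clusters leave a residue that behaves like $N=ne^{-s/2}$ points of pure noise around the origin. When $N$ is much larger than $d$, spectral methods can pick a component out of this residue only if its size exceeds about $(Nd)^{1/2}$. The likelihood finds much smaller components. In a fixed finite mixture, enough data carry every component beyond this window. The Dirichlet process has components on every scale, so the window is always occupied.

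We state the results in \S2. The behaviour of the exact posterior is determined in \S3, the computational lower bound is proved in \S4, and a matching algorithm is given in \S5.

\section{The limits of posterior simulation}

\subsection{Setting and hardness assumption}

Fix $\alpha>0$, $0<a<1$ and $c>0$, and put
\[
d=\lceil n^a\rceil,\qquad s=c\log n .
\]
Limits are taken as $n\to\infty$, and inequalities are asserted for large $n$. Probabilities include the draw of $P$ and $Y=(Y_1,\ldots,Y_n)$ from (\ref{model}), as well as any randomisation by the algorithm. As is usual in this area, real arithmetic and simulation from standard distributions are treated as elementary operations.

A quantity is \emph{negligible} if it is $O(n^{-\epsilon})$ for some $\epsilon>0$. The letter $C$ denotes constants, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm. We write $\phi_z$ for the $N(z,I_d)$ density, $f_Q=\int\phi_z\,Q(dz)$ and $h^2(f,g)=\int(f^{1/2}-g^{1/2})^2$. Throughout,
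\[
J=\lceil\log^2n\rceil,\qquad \tau=(\log n)^{1/4},\qquad \omega=1/\log n .
\]

The partite planted biclique problem concerns a binary matrix with $D$ columns, whose rows form $k$ known blocks of $B$ rows each. Under $H_0$ the entries are independent fair bits. Under $H_1$ one row is chosen uniformly from each block, forming a set $\mathcal S$, and a set $\mathcal C$ of $\ell$ columns is chosen uniformly. The entries in $\mathcal S\times\mathcal C$ are then set to $1$.

\begin{conjecture}
Let each of $k,B,\ell,D$ be a fixed positive power of $n$, up to a factor $n^{o(1)}$, and suppose that $k/B$ and $\ell/D^{1/2}$ are negligible. Then no polynomial-time test of $H_0$ against $H_1$ has both error probabilities tending to zero along a subsequence.
\end{conjecture}

This is a weak form of the $k$-part bipartite planted clique conjecture of Brennan \& Bresler (2020, \S2), which requires only that the biclique be of smaller order than the square root of each side of the matrix. That paper supports the conjecture with low-degree and statistical query lower bounds.

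\subsection{Main results}

Put $b=1-a-c/2$, so that $b>0$ exactly when $c<2(1-a)$. Define
\[
\bc=a+\tfrac12\max(b,0),\qquad
\kappa(\beta)=\beta-\max_{0\le\vartheta\le1}\{\vartheta(1-c-\beta)-c\vartheta^2/2\}.
\]
The function $\kappa$ is continuous and strictly increasing. The solution of $\kappa(\bs)=a$ is
\[
\bs=\begin{cases}
a+(b-c)/2,& c\le 2(1-a)/5,\\
a+\{b^{1/2}-(c/2)^{1/2}\}^2,& 2(1-a)/5\le c\le 1-a,\\
a,& c\ge1-a.
\end{cases}
\]
If $b\le0$, then $\bs=\bc=a$. If $b>0$, then $\bs<\bc$, because
\[
\gamma:=\kappa(\bc)-a=\tfrac12\min_{0\le\vartheta\le1}\{(1-\vartheta)b+c\vartheta+c\vartheta^2\}\ge\tfrac12\min(b,c)>0 .
\]

\begin{theorem}\label{main}
Suppose that the Conjecture holds and that $c<2(1-a)$.

{\rm (i)} Consider any polynomial-time algorithm that returns a partition of $\{1,\ldots,n\}$. The expected total variation distance between the law of its output given $Y$ and the posterior law of the partition into clusters tends to $1$.

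{\rm (ii)} For any polynomial-time algorithm that returns a finitely supported probability measure $\hat P$, and any $\epsilon>0$,
\[
\pr\{h^2(f_{\hat P},f_P)\ge n^{\gamma-\epsilon}\,d/n\}\to1 .
\]
In contrast, a posterior draw $P^*$ satisfies $E\,h^2(f_{P^*},f_P)=O(dn^{-1}\log^2n)$.
\end{theorem}

Part (i) covers every Markov chain, started from any state computable in polynomial time and run for polynomial time. By truncating the running time, it also excludes exact samplers of polynomial expected cost. Part (ii) covers the usual density estimate, which averages the fitted mixtures along a chain.

The second theorem identifies what is missed. A list of vectors \emph{$\delta$-locates} component $j$ if it contains some $z\ne0$ with
\[
|\la z,Z_j\ra|\ge n^{-\delta}|z|\,|Z_j| .
\]

\begin{theorem}\label{thresholds}
Let $c>0$ and $0<\beta<1$. Each conclusion below holds with probability tending to $1$.

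{\rm (i)} If $\beta>\bs$ and $\delta>0$, the cluster centres of a posterior draw $\delta$-locate every component of size at least $n^\beta$.

{\rm (ii)} If $\beta<\bs$, there is $\delta>0$ such that any procedure returning a list of polynomial length $\delta$-locates no component with size in $[1,n^\beta]$.

{\rm (iii)} If $\beta>\bc$, there is a polynomial-time algorithm whose list contains a vector at negligible distance from the centre of each component of size at least $n^\beta$.

{\rm (iv)} If $\beta<\bc$ and the Conjecture holds, there is $\delta>0$ such that any polynomial-time algorithm $\delta$-locates no component with size in $[1,n^\beta]$.
\end{theorem}

Parts (i)--(iii) are unconditional. For example, let $n=d^2$ and $s=\frac12\log n$. The posterior then locates components down to size $n^{1/2}$, while polynomial-time algorithms stop at $n^{5/8}$. On average about $(\alpha/8)\log n$ components lie in between. The curve $\bs$ has the shape of the detection boundary for sparse normal mixtures (Ingster, 1997; Donoho \& Jin, 2004).

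\subsection{Some properties of the prior}

\begin{lemma}\label{typical}
Fix $0\le\beta'<\beta<1$. With probability tending to $1$,

{\rm (a)} $\sum_{j>J}p_j\le\exp(-\log^{3/2}n)$;

{\rm (b)} $|\la Z_j,Z_l\ra-s1(j=l)|\le n^{-a/3}$ for all $j,l\le J$;

{\rm (c)} $|\log(p_j/p_l)|\ge(\log n)^{-5/\min(1,\alpha)}$ for all distinct $j,l\le J$;

{\rm (d)} some component has size in $[n^{\beta'},n^\beta]$.

\noindent Properties {\rm (a)} and {\rm (b)} fail with negligible probability.
\end{lemma}

\begin{proof}
The sum in (a) has mean $\{\alpha/(1+\alpha)\}^J$. Bernstein's inequality gives (b), since the fluctuations are of order $sd^{-1/2}$.

For $l>j$, the ratio $p_l/p_j$ is $V_l$ times a variable independent of $V_l$. The probability that $\log V_l$ falls in a given interval of length $x\le1$ is $O(x^{\min(1,\alpha)})$, and a union bound gives (c).

Finally, with probability tending to $1$, all of $-\log V_j$ and $-\log(1-V_j)$ for $j\le J$ are at most $(\log n)^{1/2}$, and $p_J<1/n$. The sequence $\log p_j$ then starts at $o(\log n)$ and moves to below $-\log n$ in steps of size $o(\log n)$. This gives (d).
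\end{proof}

For the lower bounds we single out one component. The weights are invariant in law under size-biased permutation (Pitman, 1996). Hence, for nonnegative $F$,
\[
E\sum_jF(p_j,Z_j,P)=E\{F(V_1,Z_1,P)/V_1\}.
\]
Define the \emph{planted model} to be (\ref{model}) with $\log V_1$ uniform on $[-\log n,(\beta-1)\log n]$. Suppose that a procedure $\delta$-locates some component with size in $[1,n^\beta]$ with probability $\Pi_n$ under (\ref{model}). Let $\Pi_n^*$ be the probability that it $\delta$-locates component $1$ under the planted model. Then
\begin{equation}\label{bias}
\Pi_n\le\int_{1/n}^{n^{\beta-1}}\frac{\alpha(1-w)^{\alpha-1}}{w}\,\pr(\text{$1$ is $\delta$-located}\mid V_1=w)\,dw\le C\,\Pi_n^*\log n .
\end{equation}

Next we make precise the residue described in \S1. Fix $\eta>0$ and an integer $r$, and let $\bar Z$ be the average of $Z_2,\ldots,Z_{r+1}$. Let $\mathcal G$ be the event that $p_l\ge n^{-\eta}$ for $2\le l\le r+1$ and that Lemma \ref{typical}(b) holds for these indices. This event does not involve $Z_1$, and in the planted model it fails with negligible probability. The geometric mean of $\phi_{Z_2},\ldots,\phi_{Z_{r+1}}$ is at least $\exp\{-\sum_{l=2}^{r+1}|Z_l|^2/(2r)\}\phi_{\bar Z}$. Thus, on $\mathcal G$,
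\begin{equation}\label{shield}
\sum_{l=2}^{r+1}p_l\phi_{Z_l}\ge\tfrac12n^{-c/2-\eta}\phi_{\bar Z},\qquad |\bar Z|^2=s/r+o(1).
\end{equation}
For large $r$, a few large components therefore conceal a normal density centred close to the origin.

We shall also need a version of a tail indicator whose low moments vanish. Corrections of this kind are used, for another purpose, by Diakonikolas et al.\ (2017).

\begin{lemma}\label{filter}
Let $\xi\sim N(0,1)$ and fix an integer $\nu\ge1$. For each $\lambda\ge1$ there is an explicit function $\psi_\lambda$ such that, for all real $x$ and $u$,
\[
|\psi_\lambda(x)-1(x>\lambda)|\le C\lambda^\nu e^{-\lambda^2/2},\qquad |E\psi_\lambda(u+\xi)|\le C|u|^\nu ,
\]
where $C$ depends only on $\nu$.
\end{lemma}

\begin{proof}
The matrix with entries $E\{\xi^{i+j}1(|\xi|\le1)\}$, $0\le i,j<\nu$, is positive definite. So there are functions $\chi_i$, polynomial on $[-1,1]$ and zero elsewhere, with $E\{\chi_i(\xi)\xi^j\}=1(i=j)$. Put
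\[
\psi_\lambda(x)=1(x>\lambda)-\sum_{i<\nu}E\{\xi^i1(\xi>\lambda)\}\chi_i(x).
\]
The first bound is immediate. The $j$th derivative of $E\psi_\lambda(u+\xi)$ is $E\{\psi_\lambda(u+\xi)\mathrm{He}_j(\xi)\}$, where $\mathrm{He}_j$ is the Hermite polynomial. It vanishes at $u=0$ for $j<\nu$ and is bounded for $j=\nu$. Taylor's theorem gives the second bound.
\end{proof}

\section{What the exact posterior achieves}

\subsection{Density estimation}

Given a partition and the data, construct a measure $\tilde P$ as follows. Draw one centre for each cluster from its normal full conditional distribution. Draw the weights of these centres from the Dirichlet distribution whose parameters are the cluster sizes. This takes polynomial time. The next proof is the information argument of Yang \& Barron (1999).

\begin{proposition}\label{contraction}
If $P^*$ is a posterior draw, and $\tilde P$ is constructed from a posterior draw of the partition, then both $E\,h^2(f_{P^*},f_P)$ and $E\,h^2(f_{\tilde P},f_P)$ are $O(dn^{-1}\log^2n)$.
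\end{proposition}

\begin{proof}
Write $\mathcal I$ for mutual information, and let $K^*=\max_iK_i$. Since $\pr(K^*>j)\le n\{\alpha/(1+\alpha)\}^j$, we have $E(K^*)=O(\log n)$. Also
\[
\mathcal I(P;Y)\le\mathcal I(p,Z;K,Y)=\mathcal I(p;K)+\mathcal I(Z;Y\mid K).
\]
The numbers of observations in components $1,\ldots,K^*$ are sufficient for $p$, and their joint entropy is at most $E(K^*)\log(2n+2)$. The last term is at most $E(K^*)(d/2)\log(1+ns/d)$. Hence $\mathcal I(P;Y)=O(d\log^2n)$.

Let $\hat f_i$ be the predictive density given $i$ observations. By the chain rule, $\mathcal I(P;Y)=\sum_{i=0}^{n-1}E\,\KL(f_P,\hat f_i)$, and by exchangeability $E\,\KL(f_P,\hat f_i)$ is nonincreasing in $i$. Thus
\[
E\,h^2(f_P,\hat f_n)\le E\,\KL(f_P,\hat f_n)\le\mathcal I(P;Y)/n .
\]
The pairs $(P^*,Y)$ and $(P,Y)$ have the same law, so the triangle inequality proves the first claim. By conjugacy of the Dirichlet process, we can write $P^*=(1-W)\tilde P+WP'$ with $W\sim\Be(\alpha,n)$ and $P'$ a probability measure. Then $h^2(f_{\tilde P},f_{P^*})\le2W$, and the second claim follows.
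\end{proof}

\subsection{The cost of missing a component}

\begin{proposition}\label{missing}
Fix $\delta>0$ and $0<\beta<1$. Suppose that $P$ satisfies {\rm (a)} and {\rm (b)} of Lemma \ref{typical} and that $np_j\ge n^\beta$. Let $Q$ be a probability measure with at most $n^C$ atoms, and suppose that these do not $\delta$-locate component $j$. Then, uniformly in such $P$, $j$ and $Q$,
\[
h^2(f_Q,f_P)\ge n^{\kappa(\beta)-1-o(1)} .
\]
\end{proposition}

\begin{proof}
Let $e=Z_j/|Z_j|$, and write $z^\perp$ for the part of $z$ orthogonal to $e$. Let $\Omega$ be the set of $y$ such that
\begin{align*}
\la y,Z_l^\perp\ra&\le\tau|Z_l^\perp| &&\text{for all }l\le J\text{ with }l\ne j,\\
\la y,z^\perp\ra&\le|z^\perp|^2/2 &&\text{for all atoms $z$ of $Q$ with }|z|>\log n .
\end{align*}
Let $\vartheta$ be the maximiser in the definition of $\kappa(\beta)$, put $\lambda=(1+\vartheta)|Z_j|$, and define
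\[
g(y)=\psi_\lambda(\la y,e\ra)\,1(y\in\Omega).
\]
Then $|g|\le2$, and the two factors of $g$ are independent under every $\phi_z$. We use Lemma \ref{filter} in three cases.

Under $\phi_{Z_j}$, the probability of $\Omega$ is at least $1-Je^{-\tau^2/2}-n^Ce^{-(\log n)^2/9}$, which tends to $1$. Both $E(g)$ and $E(g^2)$ are $n^{-c\vartheta^2/2+o(1)}$.

Under $\phi_{Z_l}$, with $l\le J$ and $l\ne j$, we have $|E(g)|\le Cn^{-\nu a/3}$. The probability of $\Omega$ is at most $n^{-c/2+o(1)}$, so $E(g^2)\le n^{-c/2-c(1+\vartheta)^2/2+o(1)}$.

Under $\phi_z$, with $z$ an atom of $Q$, we have $|E(g)|\le C(n^{-\delta}\log n)^\nu$ if $|z|\le\log n$. Otherwise $\Omega$ has probability at most $e^{-(\log n)^2/9}$.

Choose $\nu$ so large that the means in the last two cases are at most $n^{-2-c}$ in absolute value. With $u=p_jn^{-c\vartheta^2/2}$, and using (a) for the remaining components,
\[
\int g(f_P-f_Q)\ge un^{-o(1)},\qquad \int g^2f_P\le n^{o(1)}\{u+n^{-c/2-c(1+\vartheta)^2/2}\}.
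\]
Put $\Delta=f_P^{1/2}-f_Q^{1/2}$ and $h=h(f_Q,f_P)$. The identity $f_P-f_Q=2f_P^{1/2}\Delta-\Delta^2$ gives
\[
\int g(f_P-f_Q)\le2h\Bigl(\int g^2f_P\Bigr)^{1/2}+2h^2 .
\]
It follows that $h^2\ge n^{-o(1)}u\min(1,p_jn^{c+c\vartheta})$. Hence $nh^2\ge n^{\beta'-o(1)}$, where
\[
\beta'=\beta-c\vartheta^2/2-\max(1-c-\beta-c\vartheta,\,0).
\]
The maximiser $\vartheta$ is $(1-c-\beta)/c$ truncated to $[0,1]$, and for this value $\beta'=\kappa(\beta)$.
\end{proof}

If $\beta>\bs$, then $\kappa(\beta)>a$. Proposition \ref{missing} with $Q=\tilde P$, together with Proposition \ref{contraction} and Markov's inequality, therefore proves Theorem \ref{thresholds}(i).

\subsection{Components that no procedure can locate}

We now prove Theorem \ref{thresholds}(ii). Work in the planted model with $\beta<\bs$. Condition on all the weights and on all the centres except $Z_1$, and assume that $\mathcal G$ holds. Put
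\[
w=V_1,\qquad f_0=(1-w)^{-1}\sum_{l\ge2}p_l\phi_{Z_l},\qquad \Lambda=\phi_{Z_1}/f_0 .
\]
With $x=w(\Lambda-1)$, we have $\KL(f_P,f_0)=\int f_0\{(1+x)\log(1+x)-x\}$. The expression in braces is at most $x\log(1+x)$ for $x\ge0$, and at most $w^2$ for $-w\le x<0$. Therefore, for $0<\vartheta\le1$,
\[
\KL(f_P,f_0)\le w^2+w\int\phi_{Z_1}\log(1+w\Lambda)\le w^2+\frac w\vartheta\int\phi_{Z_1}(w\Lambda)^\vartheta .
\]
By (\ref{shield}), $\Lambda\le2n^{c/2+\eta}\phi_{Z_1}/\phi_{\bar Z}$. Moreover
\[
\int\phi_{Z_1}(\phi_{Z_1}/\phi_{\bar Z})^\vartheta=\exp\{\vartheta(1+\vartheta)|Z_1-\bar Z|^2/2\},
\]
whose mean over $Z_1$ is $\exp\{\vartheta(1+\vartheta)(1+1/r)s/2+o(1)\}$. Since $w\le n^{\beta-1}$, the conditional mutual information between $Z_1$ and $Y$ is at most
\[
nE\,\KL(f_P,f_0)\le n^{2\beta-1}+C\vartheta^{-1}n^{\beta-\vartheta(1-c-\beta)+c\vartheta^2/2+\eta+c/r}.
\]
We have $\kappa(\beta)<a$ and $2\beta-1<a$. So $\vartheta$, $\eta$ and $r$ can be chosen to make this at most $dn^{-\epsilon}$, for some $0<\epsilon<a$.

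A list of length $n^C$ that is independent of $Z_1$ would $\delta$-locate component $1$ with probability at most $2n^C\exp(-dn^{-2\delta}/2)$, by the bound on the area of a spherical cap. Take $\delta=\epsilon/4$. Fano's inequality shows that the actual probability is at most $3(dn^{-\epsilon}+\log2)/(dn^{-2\delta})$, which is negligible. Thus $\Pi_n^*$ is negligible, and $\Pi_n\to0$ by (\ref{bias}). \qed

\section{Retrospective simulation of data with an unknown component}

\subsection{Parameters}

We turn to Theorem \ref{thresholds}(iv). For $b\le0$ it follows from part (ii), so assume that $b>0$. Increasing $\beta$ only strengthens the claim. We may therefore assume that $\beta>a$ and that
\[
\epsilon:=(\bc-\beta)/2<a/4 .
\]
Put
\[
m=n^\beta,\qquad q=n^{\beta-1+c/2+\epsilon},\qquad\text{so that}\quad mq=n^{a-3\epsilon}.
\]
Take $\eta=\epsilon/2$ in (\ref{shield}), and fix $r$ so large that $3c/(2r)+2(c/r)^{1/2}<\epsilon/2$. Set
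\[
k=\lceil(m/q)^{1/2}\rceil,\qquad B=\lceil kn^\epsilon\rceil,\qquad \ell=\lceil n^{a/2-\epsilon/4}\rceil,\qquad D=d-r .
\]
We use a biclique problem with $Jk+1$ blocks. The Conjecture applies to it.

The aim is to turn $k$ of the blocks into a dataset from the planted model, in which $Z_1$ encodes the unknown set $\mathcal C$. A run in which some step cannot be carried out is abandoned. A matrix will be called standard normal if its entries are independent $N(0,1)$.

\subsection{A centred signal}

We first make the entries normal, by the rejection device of Ma \& Wu (2015) and Brennan et al.\ (2018). Let $\varphi$ be the $N(0,1)$ density, and let $\varphi^*$ be the $N(\omega,1)$ density conditioned on $|x|\le(\log n)/2$. Then $\varphi^*\le2\varphi$. Replace each $1$ by a draw from $\varphi^*$, and each $0$ by a draw from $2\varphi-\varphi^*$. A fair bit becomes exactly $N(0,1)$. Up to a negligible total variation error, which we ignore, the result is
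\[
X=G\ \text{ under }H_0,\qquad X=\omega1_{\mathcal S}1_{\mathcal C}^\top+G\ \text{ under }H_1,
\]
with $G$ standard normal. Until \S4.5 we assume $H_1$, condition on $(\mathcal S,\mathcal C)$, and let $X$ and $\mathcal S$ refer to $k$ of the blocks.

The next lemma is a version, with a random design matrix, of the Bernoulli rotations of Brennan \& Bresler (2020).

\begin{lemma}\label{centred}
Fix $\sigma>0$. Let $\varsigma^2\le s/d$, and let $\pi\in[0,1]^n$ satisfy $\max_i\pi_i\le2q$ and $\sum_i\pi_i\le4m$. From $X$ we can compute in polynomial time a matrix which, except with negligible probability, equals
\[
(x-\pi)v^\top+\sigma G' .
\]
Here the $x_i$ are Bernoulli with means $\pi_i$, $v\sim N(0,\varsigma^2I_D)$, $G'$ is standard normal, and all these variables are independent. Moreover $v=|v|\,\ell^{-1/2}O^\top1_{\mathcal C}$ for an orthogonal matrix $O$ known to the algorithm.
\end{lemma}

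\begin{proof}
Divide $\{1,\ldots,n\}$ greedily into $k$ groups, in each of which the $\pi_i$ sum to at most $4m/k+1$. Pair the groups with the blocks. Let $R$ be an $n\times kB$ matrix with independent entries, defined as follows. If $i$ and $i'$ belong to a paired group and block, then $R_{ii'}+\pi_i$ is Bernoulli with mean $\pi_i$. Otherwise $R_{ii'}=0$. Since $\mathcal S$ meets each block exactly once, $R1_{\mathcal S}=x-\pi$, with $x$ distributed as required.

The variances of the entries of $R$ sum to at most $2Bq$ in each row and $4m/k+1$ in each column. The matrix Bernstein inequality (Tropp, 2012) shows that, except with negligible probability,
\[
\|R\|^2\le(2Bq+4m/k+2)\log^4n\le n^{a/2-\epsilon/2+o(1)} .
\]
Simulate a uniformly distributed orthogonal matrix $O$, and let $\varrho$ be the norm of an independent $N(0,\varsigma^2I_D)$ vector. Then $v=\varrho\ell^{-1/2}O^\top1_{\mathcal C}$ has the required law, and
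\[
\varrho\,\omega^{-1}\ell^{-1/2}RXO=(x-\pi)v^\top+\varrho\,\omega^{-1}\ell^{-1/2}RGO .
\]
Given $(R,O,\varrho)$, the columns of the last term are independent normal vectors with the known covariance $\varrho^2\omega^{-2}\ell^{-1}RR^\top$. Except with negligible probability, $\varrho^2\le2s$ and this covariance has norm at most $n^{-\epsilon/4+o(1)}$. Add independent normal noise to bring it up to $\sigma^2I_n$. The total noise then has a fixed law given $(R,O,\varrho)$, and so it is independent of $(x,v)$.
\end{proof}

\subsection{Restoring the mean retrospectively}

Lemma \ref{centred} supplies a centred signal, whereas a cluster has a nonnegative indicator vector. We need to simulate $x\mu^\top+G$, where $\mu\sim N(0,sI_D/d)$ and the $x_i$ are Bernoulli with given means $q_i$, all independent. The difficulty is that the column sums of this matrix carry information about $\mu$, which the simulator does not possess. A similar difficulty arises in reductions to planted recovery problems (Bresler \& Jiang, 2023).

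We overcome it by exchanging the order of simulation, in the spirit of Papaspiliopoulos \& Roberts (2008). Noisy observations of $x$ and $\mu$ are generated first. The variables themselves are determined afterwards, by the biclique, from their conditional law. The alternating observations are modelled on the iterative conditioning of Bolthausen (2014) and on stochastic localisation (Eldan, 2013).

Let $L=\lceil3/\epsilon\rceil$ and $\sigma^2=1/(2L+1)$. Put $u_t=dn^{-t\epsilon}$ and $u_t'=n^{-t\epsilon+\epsilon/2}$. For $t=1,\ldots,L$, the observations are
\[
\tilde\mu^{(t)}=\mu+u_t^{-1/2}\xi^{(t)},\qquad \tilde x^{(t)}=x+(u_t')^{-1/2}\zeta^{(t)},
\]
where the $\xi^{(t)}$ and $\zeta^{(t)}$ are independent standard normal vectors. Let $\mu^{(t)}$ and $x^{(t)}$ be the posterior means after $t$ pairs of observations, so that $\mu^{(0)}=0$ and $x^{(0)}=(q_1,\ldots,q_n)^\top$. Given the observations, $\mu$ and the $x_i$ remain independent, and $\mu$ has covariance $\varsigma^2I_D$ with $\varsigma^2\le s/d$. Put
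\[
\Delta^{(0)}=x^{(0)},\qquad \Delta^{(t)}=x^{(t)}-x^{(t-1)},\qquad \Gamma^{(t)}=\mu^{(t)}-\mu^{(t-1)}\quad(t\ge1).
\]
Telescoping the products $(x-x^{(t)})(\mu-\mu^{(t)})^\top$ gives
\begin{equation}\label{telescope}
x\mu^\top=\sum_{t=0}^L\Delta^{(t)}(\mu-\mu^{(t)})^\top+\sum_{t=1}^L(x-x^{(t-1)})\Gamma^{(t)\top}+(x-x^{(L)})(\mu-\mu^{(L)})^\top .
\end{equation}

\medskip
\noindent ALGORITHM 1. {\em Retrospective simulation of an uncentred signal

\noindent Step {\rm 1}. Simulate the observations from their marginal law, by means of a pair $(x,\mu)$ which is then discarded.

\noindent Step {\rm 2}. For $t=1,\ldots,L$, form $\Delta^{(t-1)}(\tilde\mu^{(t)}-\mu^{(t-1)})^\top$. Add a matrix with independent centred normal columns of covariance $\sigma^2I_n-\Delta^{(t-1)}\Delta^{(t-1)\top}/u_t$.

\noindent Step {\rm 3}. For $t=1,\ldots,L$, form $(\tilde x^{(t)}-x^{(t-1)})\Gamma^{(t)\top}$. Add a matrix with independent centred normal rows of covariance $\sigma^2I_D-\Gamma^{(t)}\Gamma^{(t)\top}/u_t'$.

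\noindent Step {\rm 4}. Apply Lemma \ref{centred} with $\pi=x^{(L)}$. This defines $x$ and $\mu=\mu^{(L)}+v$, neither of which is revealed.

\noindent Step {\rm 5}. Return the sum of the $2L+1$ matrices from Steps {\rm 2--4}.}

\medskip
\noindent If a covariance in Step 2 or 3 is not positive semidefinite, the vector $\Delta^{(t-1)}$ or $\Gamma^{(t)}$ is replaced by zero in that term.

\begin{proposition}\label{retro}
Suppose that $\max_iq_i\le q$ and $\sum_iq_i\le2m$. The joint law of $x$, $\mu$ and the output of Algorithm 1 is at negligible total variation distance from that of $(x,\mu,x\mu^\top+G)$, where $G$ is standard normal and independent of $(x,\mu)$. Except with negligible probability, $|\mu^{(L)}|\le n^{-\epsilon/2+o(1)}$.
\end{proposition}

\begin{proof}
The bounds in this and the next paragraph hold except with negligible probability. The coordinates of $\Gamma^{(t)}$ are independent centred normal variables with variance at most $(s/d)^2u_t$. Hence
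\[
|\Gamma^{(t)}|^2\le2s^2n^{-t\epsilon}\le\sigma^2u_t' ,
\]
which also gives the bound on $\mu^{(L)}$.

The observation $\tilde x^{(t)}$ changes the log odds of $x_i$ by $u_t'(\tilde x_i^{(t)}-1/2)$, which is at most $2(u_t')^{1/2}\log n$ in absolute value. Thus $x_i^{(t)}\le2q_i$ for all $t\le L$, so that Lemma \ref{centred} applies, and $|\Delta_i^{(t)}|\le Cq_i(u_t')^{1/2}\log n$ for $t\ge1$. As $\sum_iq_i^2\le2mq\le2dn^{-3\epsilon}$, we obtain
\[
|\Delta^{(t)}|^2\le\sigma^2u_{t+1}\quad(0\le t\le L).
\]
So no replacement by zero occurs. In addition, $|\Delta^{(L)}|\le n^{-1}$ and $|\mu-\mu^{(L)}|^2\le2s$.

Step 4 gives $(x,\mu)$ its correct conditional law given the observations, independently of the noise added in Steps 2 and 3. We may therefore analyse the algorithm as if $(x,\mu)$ had been drawn first, followed by $\xi^{(1)},\zeta^{(1)},\xi^{(2)},\zeta^{(2)},\ldots$ in this order. Each matrix in Steps 2 and 3 is a term of (\ref{telescope}) plus noise. That noise is
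\[
u_t^{-1/2}\Delta^{(t-1)}\xi^{(t)\top}\quad\text{or}\quad(u_t')^{-1/2}\zeta^{(t)}\Gamma^{(t)\top},
\]
together with the added matrix. The coefficient $\Delta^{(t-1)}$ is determined before $\xi^{(t)}$ is drawn, and $\Gamma^{(t)}$ is determined before $\zeta^{(t)}$ is drawn. Consequently, given $(x,\mu)$ and everything drawn earlier, each noise matrix is $\sigma$ times a standard normal matrix. This remains true when a coefficient is replaced by zero.

These $2L$ noise matrices and $\sigma G'$ are therefore independent of each other and of $(x,\mu)$, and their sum is a standard normal matrix $G$. By (\ref{telescope}), except with negligible probability the output is
\[
x\mu^\top+G-\Delta^{(L)}(\mu-\mu^{(L)})^\top .
\]
The last term has Frobenius norm at most $n^{-1+o(1)}$. Conditionally on everything except $G'$, it is a shift of a normal law with variance $\sigma^2$. Removing it costs at most $n^{-1+o(1)}$ in total variation.
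\end{proof}

\subsection{Hiding the component among the large clusters}

Let $\mathcal E$ be the span of $Z_2,\ldots,Z_{r+1}$. In this subsection and the next, $z^\parallel$ and $z^\perp$ are the projections of $z$ on $\mathcal E$ and on its orthogonal complement, which we identify with $\mathbb R^D$.

\medskip
\noindent ALGORITHM 2. {\em Simulation from the planted model

\noindent Step {\rm 1}. Simulate $V_1$, the pairs $(V_l,Z_l)$ for $2\le l\le J$, and $Z_1^\parallel$. Simulate $K_1,\ldots,K_n$, abandoning the run if any of them exceeds $J$.

\noindent Step {\rm 2}. If $K_i>r+1$, simulate $Y_i$ and set $q_i=0$.

\noindent Step {\rm 3}. If $K_i\le r+1$, simulate only $Y_i^\parallel$, discard the value of $K_i$, and set
\[
q_i=\frac{p_1\phi_{Z_1^\parallel}(Y_i^\parallel)}{p_1\phi_{Z_1^\parallel}(Y_i^\parallel)+\sum_{l=2}^{r+1}p_l\phi_{Z_l}(Y_i^\parallel)} .
\]
Step {\rm 4}. Run Algorithm {\rm 1}. For each $i$ in Step {\rm 3}, let $Y_i^\perp$ be row $i$ of its output. This defines $Z_1^\perp=\mu$.}

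\begin{proposition}\label{embed}
Given $(\mathcal S,\mathcal C)$, the law of $(Z_1,Y)$ produced by Algorithm 2 is at negligible total variation distance from its law under the planted model.
\end{proposition}

\begin{proof}
The run is abandoned in Step 1 with negligible probability. In the planted model, condition on the information retained in Steps 1--3. The indicators $x_i=1(K_i=1)$ are then independent Bernoulli variables with means $q_i$, and $Z_1^\perp\sim N(0,sI_D/d)$ is independent of them. For the indices in Step 3, $Y_i^\perp$ is $x_iZ_1^\perp$ plus standard normal noise, because $Z_2,\ldots,Z_{r+1}$ lie in $\mathcal E$. It remains to check that the hypotheses of Proposition \ref{retro} fail with negligible probability.

Given the weights and centres, the $q_i$ are independent variables in $[0,1]$ with total mean $np_1\le m$. Bernstein's inequality gives $\sum_iq_i\le2m$.

Next, except with negligible probability, $\mathcal G$ holds and $|Z_1^\parallel|\le n^{-a/3}$. By (\ref{shield}),
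\[
q_i\le2n^{\beta-1+c/2+\eta}\exp\{\la Y_i^\parallel,Z_1^\parallel-\bar Z\ra+|\bar Z|^2/2\}.
\]
The mean of $Y_i^\parallel$ is one of $Z_1^\parallel,Z_2,\ldots,Z_{r+1}$, and it contributes at most $s/r+o(1)$ to the inner product. The noise contributes at most $2|Z_1^\parallel-\bar Z|(\log n)^{1/2}$ for all $i$, except with probability $1/n$. The expression in braces is thus at most $\{3c/(2r)+2(c/r)^{1/2}+o(1)\}\log n$. The choices of $\eta$ and $r$ give $q_i\le q$.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem \ref{thresholds}{\rm (iv)}]
Take $\delta=\epsilon/4$. Suppose that, for some polynomial-time algorithm, $\Pi_n$ is bounded away from zero along a subsequence. By (\ref{bias}), $\Pi_n^*\ge1/(C\log n)$ along that subsequence. We construct a test of $H_0$ against $H_1$.

Run Algorithm 2 independently $J$ times, on disjoint sets of $k$ blocks of $X$. Give each dataset to the supposed algorithm, stopping it at its time bound. For every nonzero $z$ that it returns, compute $\hat z=Oz^\perp/|z|$, where $O$ is the matrix from Lemma \ref{centred} in that run. Reject $H_0$ if $|\la X_i,\hat z\ra|>\log n$ for some such $\hat z$ and some row $X_i$ of the one unused block.

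There are polynomially many pairs $(i,\hat z)$. Each $\hat z$ has norm at most $1$ and is independent of the noise in the unused block. With probability tending to $1$, the noise therefore contributes at most $\log n$ to every inner product. In particular, under $H_0$ the probability of rejection tends to zero.

Under $H_1$, the runs are independent given $(\mathcal S,\mathcal C)$. By Proposition \ref{embed}, each run $\delta$-locates its own $Z_1$ with probability at least $\Pi_n^*$ minus a negligible amount. Since $J\Pi_n^*\to\infty$, some run does so with probability tending to $1$. With probability tending to $1$, every run also satisfies
\[
Z_1=Z_1^\parallel+\mu^{(L)}+v,\qquad |Z_1^\parallel|+|\mu^{(L)}|\le n^{-\epsilon/2+o(1)},\qquad |Z_1|\ge\max(1,|v|/2).
\]
A locating vector $z$ then has $|\la z,v\ra|\ge n^{-\delta}|z|\,|v|/4$. Equivalently, $|\la\hat z,1_{\mathcal C}\ra|\ge n^{-\delta}\ell^{1/2}/4$. For the planted row of the unused block, the signal in $\la X_i,\hat z\ra$ is thus at least
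\[
\omega n^{-\delta}\ell^{1/2}/4=n^{a/4-3\epsilon/8-o(1)}
\]
in absolute value. This exceeds $2\log n$, so the test rejects. Both error probabilities tend to zero along the subsequence, contrary to the Conjecture.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For part (ii), let $\epsilon>0$ be as in the statement, and choose $0<\beta'<\beta<\bc$ with $\kappa(\beta')>\kappa(\bc)-\epsilon$. With probability tending to $1$, Lemma \ref{typical}(d) supplies a component with size in $[n^{\beta'},n^\beta]$. By Theorem \ref{thresholds}(iv), the atoms of $\hat P$ do not $\delta$-locate it. Proposition \ref{missing} then gives
\[
h^2(f_{\hat P},f_P)\ge n^{\kappa(\beta')-1-o(1)}\ge n^{\gamma-\epsilon}d/n .
\]
The claim about $P^*$ is in Proposition \ref{contraction}.

For part (i), construct $\tilde P$ from a partition as in \S3.1, and consider the event $h^2(f_{\tilde P},f_P)<n^{\gamma/2}d/n$. Its probability tends to $1$ if the partition is drawn from the posterior, by Proposition \ref{contraction}. It tends to $0$ if the partition comes from a polynomial-time algorithm, by part (ii). In both cases the partition is independent of $P$ given $Y$. The difference between the two probabilities is therefore at most the expected total variation distance.
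\end{proof}

\section{An algorithm that attains the computational threshold}

It remains to prove Theorem \ref{thresholds}(iii). The algorithm finds the centres in decreasing order of weight. It reweights the data so that the components already found have second moment about $e^{-s/2}$ and almost zero mean, and it then extracts a principal component.

Given $\beta>\bc$, fix $\delta>0$ with $2\delta<\min\{a/4,(\beta-\bc)/2\}$. Use Lemma \ref{filter} with $\nu>2/\delta$, and put $\theta=s^{1/2}/(1+\omega)$ and $\lambda=\theta-\tau$. Divide the data into $J$ batches of size $n_0=\lfloor n/J\rfloor$.

\medskip
\noindent ALGORITHM 3. {\em Sequential location of the centres

\noindent For $j=1,\ldots,J$, let $U$ have columns $e_1,\ldots,e_{j-1}$, and process batch $j$ as follows.

\noindent Step {\rm 1}. For each $Y_i$, simulate $G_i\sim N(0,I_d)$ and set $Y_i'=Y_i-G_i/\omega$.

\noindent Step {\rm 2}. Set $T_i=U^\top(Y_i+\omega G_i)/(1+\omega)$, and add to it independent centred normal noise of covariance $I-(1+\omega^2)(1+\omega)^{-2}U^\top U$. Stop if this matrix is not positive semidefinite.

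\noindent Step {\rm 3}. Set $g_i=\prod_{l<j}\psi_\lambda(\theta-T_{il})$ and $M=\sum_ig_i\{Y_i'Y_i'^\top-(1+\omega^{-2})I_d\}$.

\noindent Step {\rm 4}. Let $e_j$ be a unit eigenvector for the largest eigenvalue of $M$, with its sign chosen so that $\sum_ig_i\la Y_i',e_j\ra\ge0$. Add $s^{1/2}e_j$ to the list.}

\begin{proof}[Proof of Theorem \ref{thresholds}{\rm (iii)}]
Condition on a measure $P$ satisfying (a)--(c) of Lemma \ref{typical}. By (a), we may drop the components beyond the first $J$, at a negligible cost in total variation. Relabel the others in decreasing order of weight. Suppose that $np_j\ge n^\beta$ and that
\[
|e_l-s^{-1/2}Z_l|\le n^{-\delta}
\]
for all $l<j$. We show that this bound also holds for $l=j$, except with conditional probability $o(1/J)$. The theorem then follows by induction.

By (b), $\|U\|\le1+n^{-\delta+o(1)}$, so Step 2 can be carried out. Given $K_i=l$, the vectors $Y_i'$ and $T_i$ are independent, because $Y_i-G_i/\omega$ and $Y_i+\omega G_i$ are uncorrelated. The coordinates $T_{il'}$ are independent normal variables with unit variance and means within $n^{-\delta+o(1)}$ of $\theta1(l'=l)$. Each factor of $g_i$ differs from $1(T_{il'}<\tau)$ by at most $n^{-c/2+o(1)}$, so $|g_i|\le2$. Lemma \ref{filter} gives
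\begin{align*}
|E(g_i\mid K_i=l)|&\le n^{-1},\qquad E(g_i^2\mid K_i=l)\le n^{-c/2+o(1)} &&(l<j),\\
E(g_i\mid K_i=l)&=1+O(Je^{-\tau^2/3}) &&(l\ge j).
\end{align*}
Put $N_j=n^{1-c/2}+np_j$ and $\bar g_l=\sum_{i:K_i=l}g_i$. By the inequalities of Markov and Chebyshev, except with probability $o(1/J)$,
\[
\sum_ig_i^2\le n^{o(1)}N_j,\qquad |\bar g_l-E(\bar g_l)|\le n^{o(1)}N_j^{1/2}\quad(l\le J).
\]

Now condition on the $K_i$ and the $g_i$. Then $Y_i'=Z_{K_i}+(1+\omega^{-2})^{1/2}\xi_i$, with independent standard normal $\xi_i$. Each vector $\sum_{i:K_i=l}g_i\xi_i$ has norm at most $n^{o(1)}(N_jd)^{1/2}$. Bernstein's inequality on a $1/4$-net of the sphere gives
\[
\Bigl\|\sum_ig_i(\xi_i\xi_i^\top-I_d)\Bigr\|\le n^{o(1)}\{(N_jd)^{1/2}+d\}.
\]
These bounds fail with probability $O(Je^{-d})$. Since $\bc\ge\max\{a,(1+a)/2-c/4\}$, we have $(N_jd)^{1/2}+d\le Cn^{-(\beta-\bc)/2}np_j$. Therefore, with errors measured in norm,
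\[
M=n_0\sum_{l\ge j}p_l'Z_lZ_l^\top+O(n^{1-2\delta}p_j),\qquad
\sum_ig_iY_i'=n_0\sum_{l\ge j}p_l'Z_l+O(n^{1-2\delta}p_j),
\]
where $p_l'=p_l\{1+O(Je^{-\tau^2/3})\}$.

By (b), the vectors $s^{-1/2}Z_l$ lie within $n^{-a/4}$ of an orthonormal system. Replacing them by that system does not change the order of the errors. The quantity $Je^{-\tau^2/3}$ is smaller than every power of $1/\log n$. So (c) shows that the leading eigenvalue of the main term corresponds to $l=j$, and exceeds the others by at least $n^{1-o(1)}p_j$. By the Davis--Kahan inequality, $e_j$ is within $n^{-2\delta+o(1)}$ of $\pm s^{-1/2}Z_j$. The expansion of $\sum_ig_iY_i'$ shows that Step 4 selects the positive sign.
\end{proof}

\section{Discussion}

Papaspiliopoulos \& Roberts (2008) attributed the slower mixing of conditional samplers to the modes created by the labels, and their label-switching moves address that problem. The obstacle found here concerns the unlabelled partition, and it affects marginal and conditional methods equally. Under the Conjecture it cannot be removed by split-merge moves, tempering, sequential Monte Carlo or variational approximation. By Theorem \ref{thresholds}(iii) the large components can still be found, so an output may describe the bulk of the data well while being almost singular with respect to the posterior.

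Several questions remain open. Our proof loses small powers of $n$, and so it does not reach bounded separation $s$. For $c\ge2(1-a)$ we have shown that the two exponents coincide, but we have not constructed a sampler that is accurate in total variation. The lower bound rests on the partite and unbalanced form of the planted clique conjecture, and we have not derived it from the classical form. Finally, the reduction uses only a few large components and a size-biased pick from the weights, which suggests that it can be adapted to other stick-breaking priors.

\section*{References}
\begingroup\small\parindent=0pt\parskip=2pt

Ascolani, F., Manildo, P. \& Zanella, G. (2025). A fast non-reversible sampler for Bayesian mixture models. arXiv:2510.03226.

Bolthausen, E. (2014). An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. {\em Commun. Math. Phys.} {\bf 325}, 333--66.

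Brennan, M. \& Bresler, G. (2020). Reducibility and statistical-computational gaps from secret leakage. In {\em Proc. 33rd Conf. Learning Theory}. arXiv:2005.08099.

Brennan, M., Bresler, G. \& Huleihel, W. (2018). Reducibility and computational lower bounds for problems with planted sparse structure. In {\em Proc. 31st Conf. Learning Theory}.

Bresler, G. \& Jiang, T. (2023). Detection-recovery and detection-refutation gaps via reductions from planted clique. In {\em Proc. 36th Conf. Learning Theory}.

Carpentier, A. \& Verzelen, N. (2026). Low-degree lower bounds for clustering in moderate dimension. arXiv:2602.23023.

Diakonikolas, I., Kane, D. M. \& Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In {\em Proc. 58th Symp. Foundations of Computer Science}.

Donoho, D. \& Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. {\em Ann. Statist.} {\bf 32}, 962--94.

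Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. {\em Geom. Funct. Anal.} {\bf 23}, 532--69.

Even, B., Giraud, C. \& Verzelen, N. (2024). Computation-information gap in high-dimensional clustering. arXiv:2402.18378.

Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. {\em Ann. Statist.} {\bf 1}, 209--30.

Franzolini, B. \& Gaffi, F. (2026). Complexity bounds for Dirichlet process slice samplers. arXiv:2602.00878.

Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. {\em Math. Meth. Statist.} {\bf 6}, 47--69.

Ishwaran, H. \& James, L. F. (2001). Gibbs sampling methods for stick-breaking priors. {\em J. Am. Statist. Assoc.} {\bf 96}, 161--73.

Jain, S. \& Neal, R. M. (2004). A split-merge Markov chain Monte Carlo procedure for the Dirichlet process mixture model. {\em J. Comp. Graph. Statist.} {\bf 13}, 158--82.

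Kumar, S., Sarkar, P., Tian, K. \& Zhu, Y. (2026). Posterior sampling in Gaussian mixture models beyond the clusterability threshold. arXiv:2612.29319.

Lo, A. Y. (1984). On a class of Bayesian nonparametric estimates: I. Density estimates. {\em Ann. Statist.} {\bf 12}, 351--7.

Ma, Z. \& Wu, Y. (2015). Computational barriers in minimax submatrix detection. {\em Ann. Statist.} {\bf 43}, 1089--116.

Mou, W., Ho, N., Wainwright, M. J., Bartlett, P. L. \& Jordan, M. I. (2019). Sampling for Bayesian mixture models: MCMC with polynomial-time mixing. arXiv:1912.05153.

Neal, R. M. (2000). Markov chain sampling methods for Dirichlet process mixture models. {\em J. Comp. Graph. Statist.} {\bf 9}, 249--65.

Papaspiliopoulos, O. \& Roberts, G. O. (2008). Retrospective Markov chain Monte Carlo methods for Dirichlet process hierarchical models. {\em Biometrika} {\bf 95}, 169--86. arXiv:0710.4228.

Pitman, J. (1996). Random discrete distributions invariant under size-biased permutation. {\em Adv. Appl. Prob.} {\bf 28}, 525--39.

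Sethuraman, J. (1994). A constructive definition of Dirichlet priors. {\em Statist. Sinica} {\bf 4}, 639--50.

Sontag, D. \& Roy, D. M. (2011). Complexity of inference in latent Dirichlet allocation. In {\em Advances in Neural Information Processing Systems 24}.

Tosh, C. \& Dasgupta, S. (2014). Lower bounds for the Gibbs sampler over mixtures of Gaussians. In {\em Proc. 31st Int. Conf. Machine Learning}.

Tosh, C. \& Dasgupta, S. (2019). The relative complexity of maximum likelihood estimation, MAP estimation, and sampling. In {\em Proc. 32nd Conf. Learning Theory}.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. {\em Found. Comp. Math.} {\bf 12}, 389--434.

Yang, Y. \& Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. {\em Ann. Statist.} {\bf 27}, 1564--99.

\endgroup
\end{document}
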